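# Exact Transmission Boundary and Harmonic Selection in a Plasma Oscillator Chain with Asymmetric Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of $n$ plasma oscillators with forward and backward couplings $(\epsilon_1,\epsilon_2)$, driven at its first site by $F\cos\omega t$. Abirami, Prado-Reynoso and Sanjuán found numerically that asymmetry permits long-range transmission, often through a harmonic of the drive. We prove three results for the full nonlinear equations, valid for every initial condition and uniformly in $n$. First, for a range of potentials that includes theirs, arbitrarily weak signals of some frequency are transmitted to all distances if and only if
$$\epsilon_1-\epsilon_2>\tfrac d2\Big(\omega_0+\sqrt{\omega_0^2+2\epsilon_1+2\epsilon_2}\Big),$$
where $d$ is the damping coefficient and $\omega_0$ the natural frequency. Second, the harmonic that emerges first is the one with the largest spatial gain *per order*. It appears at a distance proportional to $\ln(1/|F|)$. Third, vibrational resonance is reversed near the upper edge of the gain band: the fundamental decays exponentially, while a harmonic saturates at an amplitude independent of $F$.

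## 1. Introduction

Chains with unequal forward and backward couplings can amplify a signal as it travels, although every unit is damped. This has been shown for one-way oscillator arrays [1] and realized in active mechanical lattices [2]. It is a discrete form of convective instability, in which a small disturbance at the inlet sustains a large structure downstream [3,4].

Abirami, Prado-Reynoso and Sanjuán [5] studied the effect in a bidirectional chain of plasma oscillators. Their simulations of 400 units give a phase diagram in which transmission requires $\epsilon_1>\epsilon_2$. They also show a higher harmonic replacing the fundamental, which the authors call a reversal of vibrational resonance. That work gives no formula for the phase boundary and no rule for which harmonic appears.

The closest analytical work is that of Giraldo, Ruschel and Yousefzadeh [6]. For an unforced ring of nonreciprocal Duffing oscillators, they derived the linear threshold and continued the resulting travelling waves numerically. Their threshold is equivalent to our curve $\delta=\delta_c$, so the curve itself is known as a linear criterion. McGraw and Menzinger [4] analysed boundary-forced flows by linear theory and simulation. Fernandez and Mintchev [7] proved wave generation in a piecewise affine one-way chain. Sun and Hu [8] showed that two nonlinearly coupled nonreciprocal chains can sustain motion while their rest state is linearly stable, so a linear criterion does not settle the nonlinear question.

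Here we treat the driven, open, nonlinear chain of [5]. We prove that the linear curve is its exact boundary for weak signals, and we derive a selection rule for the harmonics. We also prove that the reversal occurs, for harmonics of every order. Our exponential weights are the imaginary gauge transformation of Hatano and Nelson [9], used in related ways in [8,10]. Treating the site index as an evolution variable is the spatial dynamics method of [11,12].

The paper proceeds as follows. Section 2 introduces a weighted energy and settles the case $\epsilon_1\le\epsilon_2$. Section 3 treats $\epsilon_1>\epsilon_2$ and identifies the attenuated regime. Section 4 concerns harmonic selection and the reversal. Section 5 gives the phase diagram, and Section 6 concludes. No simulations are used, and all decimal values computed here come from closed formulas.

## 2. Plasma Oscillator Chains with Symmetric or Backward-Dominant Coupling

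### 2.1. Equations of Motion

For $j=1,\dots,n$, the chain obeys
$$\ddot x_j+d(1+x_j^2)\dot x_j+f(x_j)=\epsilon_1(x_{j-1}-x_j)+\epsilon_2(x_{j+1}-x_j)+F\cos(\omega t)\mathbf 1_{j=1},\tag{1}$$
with $f(x)=\omega_0^2x+\alpha x^2+\beta x^3$ and free ends $x_0=x_1$, $x_{n+1}=x_n$. We assume $d,\omega_0,\beta,\epsilon_1,\epsilon_2,\omega>0$ and $0<\alpha^2<4\beta\omega_0^2$, so that the potential has a single well. Theorems 3 and 4 also require
$$\tfrac9{10}\beta\omega_0^2\le\alpha^2\le\tfrac14\omega_0^2(3\beta+2\omega_0^2).\tag{2}$$
The values $\omega_0^2=\alpha=\beta=1$ used in [5] satisfy all these conditions.

Set $T=2\pi/\omega$ and
$$\sigma=\epsilon_1+\epsilon_2,\qquad \delta=\epsilon_1-\epsilon_2,\qquad \theta=\tfrac12\ln(\epsilon_1/\epsilon_2).$$
We write Eq. (1) as $\mathcal Lx+N(x)=F\cos(\omega t)\mathbf 1_{j=1}$, where $\mathcal L$ is linear and $N(u)=\alpha u^2+\beta u^3+du^2\dot u$.

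The size of a signal is $\|u\|=\sup_t(u^2+\dot u^2)^{1/2}$. A **steady response** is any solution of Eq. (1) that is bounded on the whole time axis. It need not be periodic. The positive constants $C,c$ never depend on $n$, $j$ or $F$.

### 2.2. A Weighted Energy

Let $\langle y,y'\rangle=\sum_je^{-2\vartheta j}y_jy'_j$, with norm $|\cdot|_\vartheta$. An end of an interval of sites is called clamped if the neighbouring value outside the interval is set to zero.

**Lemma 1.** *There is $h>0$ such that the following holds for $|\vartheta-\theta|\le h$. Let $y$ be a bounded solution, for all $t\in\mathbb R$, of $\mathcal Ly+N(y)=g$ or of $\mathcal Ly=g$. The sites form a finite interval, each end of which is free or clamped. Then, with $C$ independent of the interval,*
$$\sup_t\big(|y|_\vartheta^2+|\dot y|_\vartheta^2\big)\le C\sup_t|g|_\vartheta^2 .$$

*Proof.* Write the coupling force as $-\mathsf Ay$. We have $\epsilon_1e^{-2\theta(j+1)}=\epsilon_2e^{-2\theta j}$. For $\vartheta=\theta$, the matrix $\mathsf A$ is therefore self-adjoint, and
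$$\langle y,\mathsf Ay\rangle=\epsilon_2\sum_{\rm bonds}e^{-2\theta j}(y_{j+1}-y_j)^2\ge0 .$$
In the variables $e^{-\vartheta j}y_j$, only the off-diagonal entries $-\epsilon_1e^{-\vartheta}$ and $-\epsilon_2e^{\vartheta}$ depend on $\vartheta$. Hence $\mathsf A=\mathsf S+\mathsf R$, where $\mathsf S$ is self-adjoint, nonnegative and uniformly bounded, and $\mathsf R$ has norm $O(h)$.

Let $V(y)=\int_0^yf$, take products sitewise, and define
$$W=\tfrac12|\dot y|_\vartheta^2+\tfrac12\langle y,\mathsf Sy\rangle+\langle V(y),1\rangle+\tfrac d2\langle y,\dot y\rangle+\tfrac{d^2}4|y|_\vartheta^2+\tfrac{d^2}8|y^2|_\vartheta^2 .$$
This function is comparable to $|\dot y|_\vartheta^2+|y|_\vartheta^2+|y^2|_\vartheta^2$. Differentiation gives
$$\dot W=-\tfrac d2\big(|\dot y|_\vartheta^2+\langle y,f(y)+\mathsf Sy\rangle\big)-d|y\dot y|_\vartheta^2+\big\langle\dot y+\tfrac d2y,\;g-\mathsf Ry\big\rangle .\tag{3}$$
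The single-well condition implies $yf(y)\ge c(y^2+y^4)$. For small $h$ we obtain $\dot W\le-cW+C|g|_\vartheta^2$, and integration from $t=-\infty$ proves the claim. In the linear case, omit all terms of degree greater than two. ∎

The same differential inequality shows that every solution of Eq. (1) is bounded for $t\ge0$. Its translates by multiples of $T$ therefore accumulate only on steady responses. Estimates for all steady responses thus describe the long-time motion from **every initial condition**. If the steady response is unique, it is $T$-periodic and attracts every solution.

Apply Lemma 1 to the whole chain, and then to the sites beyond $j$ with $\epsilon_1x_j$ as the forcing. Every steady response satisfies
$$\|x_j\|\le C|F|e^{(\theta-h)j},\qquad \|x_{j+l}\|\le Ce^{(\theta-h)l}\|x_j\|\quad(l\ge0).\tag{4}$$
If $\epsilon_1\le\epsilon_2$, then $\theta-h<0$. Symmetric or backward-dominant coupling therefore attenuates signals of every amplitude exponentially. From now on, $\delta>0$.

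## 3. Plasma Oscillator Chains with Forward-Dominant Coupling

### 3.1. Influence of the Downstream Oscillators

The far end of the chain may move with large amplitude even when $F$ is tiny. The next lemma shows that this motion has little effect upstream.

**Lemma 2.** *There is $\eta_0>0$, locally uniform in $(\epsilon_1,\epsilon_2)$, with the following property. Let $J\le n$ and $|F|\le\eta\le\eta_0$. Suppose that $\tilde x_0=\tilde x_1,\tilde x_2,\dots,\tilde x_{J+1}$ satisfy $\|\tilde x_j\|\le\eta$. Suppose also that they solve the first $J$ equations (1) up to residuals $e_j$, with*
$$\sum_{j\le J}e^{2\theta(J-j)}\sup_te_j^2\le\eta^2 .$$
*Then every steady response satisfies*
$$\|x_j-\tilde x_j\|\le C\eta\,e^{-\theta(J-j)}\qquad(j\le J).\tag{5}$$
*If $J=n$, the steady response is unique. If in addition the residuals vanish, then*
$$\|x_j-\tilde x_j\|\le Ce^{-\theta(n-j)}\|\tilde x_{n+1}-\tilde x_n\| .\tag{6}$$

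*Proof.* On signals of size at most $\eta_1$, the nonlinearity $N$ has Lipschitz constant $O(\eta_1)$. Fix $\eta_1$ so small that this term can be absorbed in the linear estimate of Lemma 1.

Suppose that $\|x_j\|\le\eta_1$ for $j\le M$, where $M\le J$. Apply Lemma 1 with $\vartheta=\theta$ to $x-\tilde x$ on $[1,M]$. Clamp the right end, and treat $\epsilon_2(x_{M+1}-\tilde x_{M+1})$ as a forcing. This gives
$$\|x_j-\tilde x_j\|\le Ce^{-\theta(M-j)}\big(\eta+\|x_{M+1}\|\big).\tag{7}$$
For $l<M$, Eqs. (4) and (7) imply
$$\|x_{M+1}\|\le Ce^{(\theta-h)l}\|x_{M-l}\|\le Ce^{(\theta-h)l}\eta+Ce^{-hl}\big(\eta+\|x_{M+1}\|\big).$$
Fix $l$ so that $Ce^{-hl}\le\frac12$. Then $\|x_{M+1}\|\le C_1\eta$, with $C_1\ge1$ independent of $M$. By Eq. (4), we may take the same bound to hold at the first $l+1$ sites.

With $\eta_0=\eta_1/C_1$, induction gives $\|x_j\|\le C_1\eta$ for all $j\le J+1$. Equation (7) with $M=J$ is then Eq. (5).

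If $J=n$, every steady response is small at every site. Lemma 1 with two free ends shows that the difference of two steady responses vanishes. Applied to $x-\tilde x$, whose only forcing is $-\epsilon_2(\tilde x_{n+1}-\tilde x_n)$ at site $n$, it gives Eq. (6). ∎

### 3.2. The Gain Band

In the bulk, $\mathcal L$ multiplies $\zeta^je^{\mathrm i\nu t}$ by
$$P(\nu,\zeta)=a(\nu)-\epsilon_1\zeta^{-1}-\epsilon_2\zeta,\qquad a(\nu)=\omega_0^2+\sigma-\nu^2+\mathrm id\nu .$$
The map $\zeta\mapsto\epsilon_1\zeta^{-1}+\epsilon_2\zeta$ sends $0<|\zeta|<e^\theta$ bijectively onto the complement of the segment $[-2\sqrt{\epsilon_1\epsilon_2},2\sqrt{\epsilon_1\epsilon_2}]$. For real $\nu$, $a(\nu)$ never lies on this segment.

Hence $P(\nu,\cdot)$ has exactly one root $z(\nu)$ with $|z|<e^\theta$, and its other root is $e^{2\theta}/z$. The function $z$ is real-analytic and never equals 1. As $\nu\to\infty$, $z\sim-\epsilon_1/\nu^2$. We define the **spatial gain**
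$$\gamma(\nu)=\ln|z(\nu)|,\qquad\text{so that}\quad\sup_\nu\gamma(\nu)<\theta .$$

The same map sends the unit circle to the ellipse with semi-axes $\sigma$ and $\delta$. Thus $\gamma(\nu)>0$ exactly when $a(\nu)$ lies inside this ellipse, and in particular $\gamma(0)<0$. With $\omega_\pi^2=\omega_0^2+2\sigma$, the condition for gain rearranges to
$$\Big(\nu-\frac{\omega_0\omega_\pi}{\nu}\Big)^2<B^2,\qquad B^2:=(\omega_\pi-\omega_0)^2-\frac{d^2\sigma^2}{\delta^2}.$$
It has solutions precisely when
$$\delta>\delta_c:=\tfrac d2(\omega_0+\omega_\pi).\tag{8}$$
The positive solutions form the **gain band** $(\omega_-,\omega_+)$, where
$$\omega_\pm=\sqrt{\omega_0\omega_\pi+B^2/4}\;\pm\;B/2 .\tag{9}$$

**The semi-infinite chain.** Let $\mathcal H$ be the Sobolev space $H^2$ of $T$-periodic functions, normed in the phase $\omega t$. Let $E_\vartheta$ be the space of sequences with $\sup_{j\ge1}e^{-\vartheta j}\|u_j\|_{\mathcal H}<\infty$.

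Consider $\mathcal Lu=g$ on $j\ge1$, with either $u_0$ prescribed or $u_0=u_1$. For the harmonic $k\omega$, put $z=z(k\omega)$. Factoring the recurrence shows that its unique solution of growth $O(e^{\theta j})$ is
$$u_j=zu_{j-1}+w_j,\qquad w_j=\frac z{\epsilon_1}\sum_{l\ge0}(e^{-2\theta}z)^l\,g_{j+l}.\tag{10}$$
For a free end, $u_1=w_1/(1-z)$.

Suppose that all harmonics present satisfy $\gamma(k\omega)<\vartheta\le\theta$. We have $z(k\omega)=O(k^{-2})$, and the sums in Eq. (10) are geometric. The solution operator is therefore bounded from sources with $\|g_j\|_{L^2}=O(e^{\vartheta j})$ into $E_\vartheta$.

### 3.3. The Attenuated Regime

Let $\hat\omega_0^2=\omega_0^2-\alpha^2/(4\beta)$, the minimum of $f(x)/x$. Let $\hat\delta_c$ be the threshold (8) with $\omega_0$ replaced by $\hat\omega_0$, also inside $\omega_\pi$.

**Theorem 1.** *Every steady response satisfies $\|x_j\|\le C|F|e^{-cj}$ in each of the following cases.*

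*(a) $\delta<\hat\delta_c$, with $F$ arbitrary.*

*(b) $\gamma(k\omega)<0$ for all $k\ge1$, and $|F|\le F_0$, where $F_0>0$ is independent of $n$. In this case the steady response is unique.*

*The condition on $\gamma$ in (b) holds for every $\omega$ when $\delta<\delta_c$.*

*Proof.* (a) First take $\vartheta=0$ and split $\mathsf A=\mathsf S+\delta\mathsf D$, where, with free ends,
$$(\mathsf Sy)_j=\tfrac\sigma2(2y_j-y_{j-1}-y_{j+1}),\qquad(\mathsf Dy)_j=\tfrac12(y_{j+1}-y_{j-1}).$$
For $v=\hat\delta_c/d$ we have the identity
$$\hat\omega_0^2+\sigma(1-\cos q)-v^2\sin^2q=\Big(v\cos q-\frac\sigma{2v}\Big)^2 .$$
Even reflection onto a ring of $2n$ sites and Fourier expansion then give
$$v^2|\mathsf Dy|_0^2\le\hat\omega_0^2|y|_0^2+\langle y,\mathsf Sy\rangle\le\langle y,f(y)+\mathsf Sy\rangle .$$
Consequently,
$$\delta|\langle\dot y,\mathsf Dy\rangle|\le\frac\delta{\hat\delta_c}\cdot\frac d2\Big(|\dot y|_0^2+\langle y,f(y)+\mathsf Sy\rangle\Big).$$
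Also $\langle y,\mathsf Dy\rangle=\frac12(y_n^2-y_1^2)$. Equation (3), with $y=x$ and $\mathsf R=\delta\mathsf D$, yields $\dot W\le-cW+C(x_1^2+F^2)$.

For small $\vartheta<0$, the coupling matrix in the variables $e^{-\vartheta j}x_j$ changes by $O(|\vartheta|)$. The sitewise inequalities for $f$ are unchanged, so the same differential inequality holds. Equation (4) gives $\|x_1\|\le C|F|$, which proves (a).

(b) Choose $\max_k\gamma(k\omega)<\vartheta<0$. By Eq. (10) and the contraction principle, the semi-infinite chain has a periodic solution $\tilde x$ of norm $O(|F|)$ in $E_\vartheta$. Lemma 2 with $J=n$ gives uniqueness, and Eq. (6) gives the bound. ∎

## 4. Harmonic Selection and Reversal of Vibrational Resonance

### 4.1. The First Harmonic to Emerge

The harmonic $k\omega$ is generated with strength $F^k$ and then amplified by $e^{\gamma(k\omega)j}$. This suggests comparing gains per order, so we define
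$$\Lambda=\max_{k\ge1}\frac{\gamma(k\omega)}k,\qquad s_j=|F|e^{\Lambda j}.\tag{11}$$

**Theorem 2.** *Let $\delta>\delta_c$. There is a set $\Sigma$ of frequencies, with no accumulation point in $(0,\infty)$, for which the following holds. Suppose that $\omega\notin\Sigma$ and that some multiple of $\omega$ lies in the gain band. Then the maximum in Eq. (11) is attained at a single $k=m$.*

*There are constants $c_m\ne0$ and $\rho,s_*>0$ such that, for small $F\ne0$ and $n\ge\Lambda^{-1}\ln(1/|F|)$, every steady response satisfies*
$$\Big\|x_j-\operatorname{Re}\big(c_mF^mz(m\omega)^je^{\mathrm im\omega t}\big)\Big\|\le C\big(|F|^\rho+s_j^{m+\rho}\big)\qquad\text{whenever }s_j\le s_* .\tag{12}$$

The leading term in Eq. (12) has amplitude $|c_m|s_j^m$. As $F\to0$, the response therefore first reaches any fixed, sufficiently small level at
$$j=\Lambda^{-1}\ln(1/|F|)+O(1),\tag{13}$$
and there it is dominated by the $m$th harmonic.

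*Proof.* Write $z_k=z(k\omega)$. For $k\ne m$, the function $|z_k|^m-|z_m|^k$ is real-analytic in $\omega$. It is not identically zero, since its two terms decay at different rates. Only indices below $\omega_+/\omega$ can attain a positive maximum, so ties form a discrete set, which we include in $\Sigma$.

Choose $0<\Lambda'<\Lambda$ such that $\gamma(k\omega)<k\Lambda'$ for every $k\ge1$ other than $m$. Put $K=\theta/\Lambda$, and note that $K>m$.

**Expansion.** For integers $1\le k\le K$, use Eq. (10) with a free end to solve $\mathcal LX^{(1)}=\cos(\omega t)\mathbf 1_{j=1}$ and, for $k\ge2$,
$$\mathcal LX^{(k)}=-\alpha\sum_{k_1+k_2=k}X^{(k_1)}X^{(k_2)}-\Big(\beta+\frac d3\partial_t\Big)\sum_{k_1+k_2+k_3=k}X^{(k_1)}X^{(k_2)}X^{(k_3)} .\tag{14}$$
Each $X^{(k)}$ contains only harmonics of order at most $k$. Induction gives
$$X_j^{(k)}=\begin{cases}O(e^{k\Lambda'j}),&k<m,\\[2pt]\operatorname{Re}\big(c_mz_m^je^{\mathrm im\omega t}\big)+O(e^{m\Lambda'j}),&k=m,\\[2pt]O(e^{k\Lambda j}),&m<k\le K.\end{cases}\tag{15}$$
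Indeed, the source grows at most at the rate shown in the $O$-term. This rate exceeds the gain of every harmonic present, except for the harmonic $m$ at order $k=m$. In that case $w_j=O(e^{m\Lambda'j})$, so $\sum_lz_m^{-l}w_l$ converges. Equation (10) then gives a multiple of $z_m^j$ and a remainder of the stated size.

**Comparison with the true response.** Let $\tilde x=\sum_{k\le K}F^kX^{(k)}$. Where $s_j\le1$, this function is $O(s_j)$, and its residual is $O(s_j^{k_0})$ with $k_0=\lfloor K\rfloor+1$.

Fix a small $s_*$, and let $J$ be the last site with $s_J\le s_*$. Since $k_0\Lambda>\theta$, Lemma 2 applies with $\eta=Cs_*$. It gives
$$\|x_j-\tilde x_j\|\le Ce^{-\theta(J-j)}\le Cs_j^K\qquad(j\le J).$$
At these sites $|F|e^{\Lambda'j}\le|F|^{1-\Lambda'/\Lambda}$. Together with Eq. (15), this proves Eq. (12) with $\rho=\min(1-\Lambda'/\Lambda,\,K-m)$.

**The coefficient $c_m$ is nonzero.** Let $2^{-k}u^{(k)}$ be the coefficient of $e^{\mathrm ik\omega t}$ in $X^{(k)}$. These top coefficients satisfy Eq. (14) among themselves, with $\partial_t$ replaced by $\mathrm ik\omega$. The first is
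$$u_j^{(1)}=\frac{z_1^j}{\epsilon_1(1-z_1)} .$$
At order $k$, a source $S\zeta^{j-1}$ produces the response
$$\frac S{P(k\omega,\zeta)}\left(\zeta^{j-1}-\frac{(1-\zeta)z_k}{(1-z_k)\zeta}\,z_k^{j-1}\right).\tag{16}$$
Thus $u^{(k)}$ is a finite sum of exponentials. One is $t_kz_k^{j-1}$, which defines $t_k$. The others have bases $\zeta=z_{k_1}\cdots z_{k_r}$, with $r\ge2$ and $k_1+\dots+k_r=k$.

For $k\le m$, all these bases have modulus below $e^\theta$, so this sum is the solution given by Eq. (10). For $k=m$, all bases other than $z_m$ have modulus at most $e^{m\Lambda'}$. Hence $c_m=2^{1-m}t_m/z_m$.

Formula (16) defines $t_m$ as a quotient of real-analytic functions of $\omega$ on all of $(0,\infty)$. We examine it as $\omega\to\infty$. Then $\zeta=O(\omega^{-4})$ and $\zeta P(k\omega,\zeta)\to-\epsilon_1$, so no denominator vanishes identically.

In Eq. (16), the coefficient of $\zeta^{j-1}$ is $O(S\omega^{-4})$, while that of $z_k^{j-1}$ is $-S(k\omega)^{-2}(1+o(1))$. To leading order in each term, therefore,
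$$t_1\simeq-\omega^{-2},\qquad t_k\simeq\frac\alpha{k^2\omega^2}\sum t_{k_1}t_{k_2}+\frac{\mathrm id}{3k\omega}\sum t_{k_1}t_{k_2}t_{k_3}.$$
With $\xi=\mathrm id\,t_1^2/(3\omega)$, induction gives
$$t_k\sim b_k\,t_1\,\xi^{(k-1)/2}\quad(k\text{ odd}),\qquad t_k\sim b_k\,\alpha\omega^{-2}t_1^2\,\xi^{(k-2)/2}\quad(k\text{ even}).$$
The constants are $b_1=1$ and
$$b_k=\frac1{k^2}\sum_{k_1,k_2\ \rm odd}b_{k_1}b_{k_2}+\frac1k\sum_{\text{at most one }k_i\text{ even}}b_{k_1}b_{k_2}b_{k_3}>0,$$
where the indices in each product add up to $k$. All omitted products in the recursion for $t_k$ are smaller by a factor $O(\omega^{-3})$.

Hence $t_m$ is not identically zero. For each $m$, add to $\Sigma$ the zeros of $t_m$ and of its denominators that lie below $\omega_+/m$. The resulting set is discrete. ∎

**A representative case.** Take $\omega_0=1$, $d=0.5$, $\epsilon_1=3$ and $\epsilon_2=1.5$. The gain band is approximately $(1.16,2.72)$. For $\omega=0.5$, it contains three harmonics:

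| $k$ | 3 | 4 | 5 |
|---|---|---|---|
| $\gamma(k\omega)$ | 0.086 | 0.098 | 0.052 |
| $\gamma(k\omega)/k$ | 0.029 | 0.025 | 0.010 |

The fourth harmonic is the most amplified, but the rule selects the third. At these couplings, Ref. [5] reports that $3\omega$ dominates first. Its text does not specify $\omega$, so this comparison is only illustrative.

### 4.2. Saturation of the Selected Harmonic

We now follow the signal to arbitrary distances. Write $p=(\epsilon_1,\epsilon_2,\omega)$.

**Theorem 3.** *Assume Eq. (2). Fix $m\ge1$ and a parameter point $p_*$ at which*
$$\delta\ge\delta_c,\qquad m\omega=\omega_+,\qquad(m-1)\omega<\omega_- .$$
*Let $p$ be sufficiently close to $p_*$, with $\mu=\gamma(m\omega)>0$ and $\omega\notin\Sigma$. Then the unforced infinite chain has a travelling wave $U(m\omega t-q_*j)$, with $U$ of period $2\pi$ and*
$$U(\tau)=2r_*\cos\tau+O(\mu),\qquad r_*^2=\frac\mu{\operatorname{Re}\ell}+o(\mu).$$
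*Here $\ell$ is given by Eq. (19), and $\operatorname{Re}\ell>0$. There is also $F_0>0$ such that the following hold for $0<|F|\le F_0$ and every $n$.*

*(a) The steady response is unique. It is therefore $T$-periodic and attracts every solution.*

*(b) For a phase $\phi_F$ and a constant $C_F$, both independent of $n$,*
$$\|x_j-U(m\omega t-q_*j+\phi_F)\|\le C_Fe^{-cj}+Ce^{-\theta(n-j)} .$$

*(c) Every harmonic $k\omega$ with $m\nmid k$ has amplitude at most $C|F|e^{-cj}+Ce^{-\theta(n-j)}$.*

*At $p=p_*$ and for small $F$, the response instead tends to zero as $j\to\infty$, uniformly in $n\ge j$.*

For $m\ge2$, this is the reversal of vibrational resonance. Outside a boundary layer at the far end, the fundamental dies out. The harmonic $m\omega$ reaches the amplitude $2r_*$, however weak the drive.

*Proof.* **Reduction to a one-way map.** Multiply $N$ by a smooth cutoff in $\|u\|_{\mathcal H}^2$ that equals 1 near zero. The modified map $\mathcal H\to L^2$ has bounded derivatives and an arbitrarily small Lipschitz constant. It also commutes with time shifts.

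Let $\vartheta_0=\theta(p_*)/10$. For $p$ near $p_*$, all gains $\gamma(k\omega)$ are below $\vartheta_0/2$. By Eq. (10), the modified semi-infinite chain with $x_0=u$ is a fixed-point problem for a contraction on each $E_\vartheta$ with $\vartheta_0\le\vartheta\le9\vartheta_0$. Define $\Phi(u)=x_1$.

Differentiating this problem $l$ times in $(u,p)$ gives a linear equation with the same contraction constant. Its source is built from products of lower derivatives, so the solution lies in $E_{l\vartheta_0}$. The Taylor remainder of order $l+1$ is bounded in the same way in $E_{(l+1)\vartheta_0}$. This standard argument on a scale of spaces [13] shows that $\Phi$ is $C^6$ in $(u,p)$.

The map $\Phi$ commutes with time shifts, and $D\Phi(0)$ multiplies the $k$th harmonic by $z(k\omega)$. The same contraction solves the driven, modified semi-infinite chain with a free end. By uniqueness, its solution satisfies
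$$\|\tilde x_1\|_{\mathcal H}\le C|F|,\qquad\tilde x_{j+1}=\Phi(\tilde x_j)\quad(j\ge1).$$

**The centre manifold.** Write $u=Ae^{\mathrm im\omega t}+\bar Ae^{-\mathrm im\omega t}+y$, where $y$ contains the remaining harmonics. At $p_*$, $D\Phi(0)$ is a rotation on $A$ and a strict contraction on $y$.

We use the centre manifold theorem for maps [14,15]. It states that a $C^6$ map of a Hilbert space with such a splitting has a locally invariant $C^5$ graph tangent to the neutral subspace. The graph may be chosen invariant under any group of linear isometries commuting with the map. Including $p$ among the neutral variables, we obtain a graph $y=\psi(A)=O(|A|^2)$.

Time-shift symmetry makes $\psi(A)$ periodic with period $T/m$. It also forces the reduced map to commute with rotations of $A$, so that
$$R(A)=z(m\omega)A\big(1-\ell|A|^2+O(|A|^4)\big).\tag{17}$$

Let $\Delta_j=y_j-\psi(A_j)$, and compare the images under $\Phi$ of $(A_j,y_j)$ and $(A_j,\psi(A_j))$. The nonlinear part of $\Phi$ has a small Lipschitz constant near zero. Hence, while the orbit stays in a fixed small neighbourhood,
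$$\|\Delta_j\|_{\mathcal H}\le C|F|\lambda^j,\qquad A_{j+1}=R(A_j)+O(|F|\lambda^j),\tag{18}$$
with $\lambda<1$ uniform for $p$ near $p_*$.

**The sign of the cubic coefficient.** At $p_*$, put $\nu=\omega_+$ and $z(\nu)=e^{-\mathrm iq}$. Then
$$\sigma\cos q=\omega_0^2+\sigma-\nu^2,\qquad\delta\sin q=d\nu,\qquad0<q<\pi .$$
By symmetry, the quadratic part of $\psi$ is $\psi_0|A|^2+2\operatorname{Re}(\psi_2A^2e^{2\mathrm i\nu t})$. Substitute an orbit on the manifold into the lattice equation. The frequencies $0$ and $2\nu$ give $\psi_0=-2\alpha/\omega_0^2$ and $\psi_2=-\alpha/P_2$, where
$$P_2=P(2\nu,e^{-2\mathrm iq})=-3\omega_0^2-2\sigma(1-\cos q)^2+2\mathrm id\nu(1-\cos q).$$
Since $A_{j\pm1}=e^{\mp\mathrm iq}A_j(1\mp\ell|A_j|^2+\cdots)$, the frequency $\nu$ gives
$$\ell=\frac\Gamma{\delta\cos q+\mathrm i\sigma\sin q},\qquad\Gamma=3\beta+\mathrm id\nu-\frac{4\alpha^2}{\omega_0^2}-\frac{2\alpha^2}{P_2}.\tag{19}$$

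The number $-1/P_2$ has positive imaginary part, and its real part lies between $0$ and $1/(3\omega_0^2)$. With Eq. (2), this yields
$$\operatorname{Im}\Gamma>\delta\sin q,\qquad-2\omega_0^2\le\operatorname{Re}\Gamma\le0 .$$
The sign of $\operatorname{Re}\ell$ is that of
$$\delta\cos q\,\operatorname{Re}\Gamma+\sigma\sin q\,\operatorname{Im}\Gamma>\delta\big(\cos q\,\operatorname{Re}\Gamma+\sigma\sin^2q\big).$$
The right side is positive if $\cos q\le0$.

Suppose instead that $\cos q>0$. Since $\nu^2\ge\omega_0\omega_\pi$, we have $\cos q\le\kappa:=(\omega_\pi-\omega_0)/(\omega_\pi+\omega_0)$. Therefore
$$\frac{\sigma\sin^2q}{\cos q}\ge\frac{\sigma(1-\kappa^2)}\kappa=2\omega_0\omega_\pi>2\omega_0^2 ,$$
and the right side is again positive. Thus $\operatorname{Re}\ell>0$.

**Convergence along the chain.** Put $G(r)=|R(r)|$. On a fixed small interval $(0,r_0]$, the function $G$ is increasing and $G(r)/r$ is strictly decreasing. For small $\mu>0$, it has a unique positive fixed point $r_*<r_0/2$. This point satisfies $r_*^2\sim\mu/\operatorname{Re}\ell$ and $0<G'(r_*)<1$.

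Moreover, $G(r)$ always lies between $r$ and $r_*$. With $r_j=|A_j|$, Eq. (18) gives
$$\max(r_{j+1},r_*)\le\max(r_j,r_*)+C|F|\lambda^j,\qquad\min(r_{j+1},r_*)\ge\min(r_j,r_*)-C|F|\lambda^j .\tag{20}$$
By the first inequality, the orbit never leaves the small neighbourhood. The cutoff is therefore inactive, and $\tilde x$ solves the true semi-infinite chain. Lemma 2 now gives statement (a) and the estimate (6). Since $\psi(A)$ has period $T/m$, Eqs. (6) and (18) give (c).

The harmonic $m\omega$ is the only one in the gain band, so Theorem 2 selects it. By Eq. (6), we may let $n\to\infty$ in Eq. (12). Evaluate the result where $s_j$ is comparable to a sufficiently small constant. This gives a site with $r_j\ge c>0$, where $c$ is independent of $F$.

For small $F$, the second inequality in Eq. (20) keeps $r_j$ away from zero at all later sites. The limit set of $(r_j)$ is then a compact subset of $(0,r_0]$ that $G$ maps onto itself. Its maximum and minimum are fixed points because $G$ is increasing. Hence $r_j\to r_*$, and the convergence is exponential because $G'(r_*)<1$.

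Write $R(r_*)=r_*e^{-\mathrm iq_*}$. The phase increments of $A_j$ converge exponentially to $-q_*$, so
$$A_j=r_*e^{\mathrm i(\phi_F-q_*j)}+O(e^{-cj}),$$
with a constant depending on $F$. The orbit of $A=r_*$ on the manifold is the travelling wave $U$, and Eq. (6) proves (b).

At $p=p_*$, the only fixed point of $G$ is zero. The first inequality in Eq. (20) holds with $r_*=0$, and the limit-set argument gives $r_j\to0$. Equations (6) and (18) give the last statement. ∎

## 5. Exact Phase Diagram in the Coupling Plane

We say that the chain **transmits weak signals at frequency $\omega$** if there are $\eta,L>0$ with the following property. For each sufficiently small $F\ne0$ there is a site $j_F$ such that, for every $n$, every steady response satisfies
$$\|x_j\|\ge\eta\qquad\text{for }j_F\le j\le n-L .$$

**Theorem 4.** *Assume Eq. (2). The chain transmits weak signals at some frequency if and only if*
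$$\epsilon_1-\epsilon_2>\frac d2\Big(\omega_0+\sqrt{\omega_0^2+2(\epsilon_1+\epsilon_2)}\Big).$$
*If in addition $m\ge2$ and $m(m-1)B^2<\omega_0\omega_\pi$, then on an open set of drive frequencies the signal is carried by the $m$th harmonic while the fundamental decays.*

*Proof.* For $\delta<\delta_c$, Eq. (4) and Theorem 1(b) exclude transmission. For $\delta=\delta_c$, either no multiple of $\omega$ equals $\omega_+$ and Theorem 1(b) applies, or the last statement of Theorem 3 applies.

For $\delta>\delta_c$, apply Theorem 3 with $m=1$ and $\omega\notin\Sigma$ slightly below $\omega_+$.

Finally, $\omega_+\omega_-=\omega_0\omega_\pi$ and $\omega_+-\omega_-=B$. The additional condition is therefore equivalent to $(m-1)\omega_+/m<\omega_-$. Theorem 3 then applies with $\omega\notin\Sigma$ slightly below $\omega_+/m$. ∎

Since $B\to0$ at the boundary, every harmonic order occurs sufficiently close to it.

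**Comparison with the numerical diagram.** For $\omega_0=\alpha=\beta=1$ and $d=0.5$, the transmitting region is
$$\epsilon_2<\epsilon_1-\frac{3+\sqrt{9+64\epsilon_1}}{16}.$$
In particular, $\epsilon_1>\epsilon_2$ is not sufficient, and weak signals are never transmitted when $\epsilon_1\le5/8$. The table lists the critical values of $\epsilon_2$.

| $\epsilon_1$ | Transition reported in [5], $n=400$ | Exact weak-signal boundary (Theorem 4) | Attenuation at every amplitude beyond (Theorem 1a) |
|---|---|---|---|
| 3 | 1.77 | 1.926 | 1.966 |
| 3.5 | 2.17 | 2.358 | 2.398 |
| 4 | 2.56 | 2.795 | 2.834 |

The reported transitions lie inside the exact transmitting region. This is consistent with Eq. (13): as the boundary is approached, the onset distance diverges and eventually exceeds any fixed chain length. Equation (13) also suggests an explanation for the quiet stretch seen before the signal emerges in [5]. Those oscillators are small but not at rest, since by Eq. (4) a motionless oscillator would silence all later ones.

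## 6. Conclusion

We have determined exactly which couplings allow the nonlinear plasma oscillator chain to transmit weak signals. The first harmonic to emerge maximizes $\gamma(k\omega)/k$, and its onset distance is logarithmic in the drive amplitude. The reversal of vibrational resonance occurs for every harmonic order, as a globally attracting periodic response with a drive-independent downstream amplitude.

The results have three limits. The admissible size of a weak drive is independent of $n$, but we have not computed it, so the theorems do not certify a particular value such as $F=0.05$. Saturation is proved only when the selected harmonic is near the upper band edge and is alone in the band; the later competition between harmonics seen in [5] remains open. Finally, we have not excluded transmission of strong signals in the narrow strip $\hat\delta_c\le\delta\le\delta_c$.
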